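# A short proof of Beceanu's Strichartz estimates for static and moving potentials, and a correction of the $L^1_t$ estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of the two main theorems of Beceanu [B] asserts an endpoint Strichartz estimate and an $L^1_tL^{6,\infty}_x$ estimate. We give a short proof of the Strichartz estimates at full strength. For moving potentials we also remove the hypothesis on eigenfunctions and the differentiability of the path. The $L^1_tL^{6,\infty}_x$ estimates cannot be proved: we show that they are false for every potential covered by the theorems, including $V=0$. We prove corrected, scale-invariant versions for the same potentials, without any Wiener theorem.

## 1. Results

### Setting

Let $H_0=-\Delta$ on $L^2(\mathbb R^3;\mathbb C)$, or $H_0=\operatorname{diag}(\Delta-\mu,-\Delta+\mu)$ on $L^2(\mathbb R^3;\mathbb C^2)$ with $\mu>0$. Let $H=H_0+V$, where $V$ is complex scalar or matrix valued; no symmetry is required. We assume $V\in L^{3/2,\infty}_0$, the closure in $L^{3/2,\infty}$ of the bounded compactly supported functions. Put

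$$w=|V|^{1/2},\qquad v=V/w,\qquad R_0(z)=(H_0-z)^{-1},\qquad K(z)=wR_0(z)v,$$

with $v=0$ where $V=0$. Throughout we assume, as in [B], that there are no exceptional values in $\sigma(H_0)$:

**(E)** $I+K(\lambda\pm i0)$ is invertible on $L^2$ for every $\lambda\in\sigma(H_0)$.

This is equivalent to the invertibility of $I+R_0(\lambda\pm i0)V$ on $L^{6,2}$, so it does not depend on how $V$ is factored. Let $P$ be the sum of the Riesz projections of $H$ at its eigenvalues outside $\sigma(H_0)$ (see Lemma 2), and let $P_c=I-P$. Write

$$X=L^{6/5,2},\quad X'=L^{6,2},\quad S=L^\infty_tL^2\cap L^2_tX',\quad S'=L^1_tL^2+L^2_tX.$$

For $f\in L^2$ and $F$ locally in $S'$, we study

$$i\partial_tu+\big(H_0+U(t)^{-1}VU(t)\big)u=F,\qquad u(0)=f.\tag{1}$$

The operators $U(t)^{\pm1}$ are strongly measurable in $t$ and bounded by a constant $M$ on every $L^q$, $1\le q\le\infty$. By interpolation they are also uniformly bounded on Lorentz spaces. The *static* equation is the case $U=I$. Put

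$$P(t)=U(t)^{-1}PU(t),\qquad P_c(t)=I-P(t),\qquad \Phi(t,s)=U(t)e^{i(t-s)H_0}U(s)^{-1}.$$

Fix $\nu\ge2$, let $\rho=\langle x\rangle^{-\nu}$, and define

$$d(U)=\int_{\mathbb R}\operatorname*{ess\,sup}_s\big\|\rho\big(\Phi(s+\tau,s)-e^{i\tau H_0}\big)\rho\big\|_{2\to2}\,d\tau .$$

### The Strichartz estimates

**Theorem A.** Solutions of the static equation satisfy
$$\|P_cu\|_S\lesssim\|f\|_2+\|F\|_{S'}.$$

**Theorem B.** There is $\varepsilon=\varepsilon(H,M,\nu)>0$ such that, if $d(U)\le\varepsilon$, solutions of (1) satisfy
$$\|u\|_S+\|P_c(t)u\|_S\lesssim\|f\|_2+\|F\|_{S'}+\|P(t)u\|_{L^2_tL^{6,2}}.$$

Theorem A is the Strichartz estimate of [B, Theorem 1.3]. Theorem B contains that of [B, Theorem 1.7], where $U$ is determined by a path $\pi$ and satisfies hypotheses P1–P4.

To see this, note that P1 is the bound $M$, and P2 says that $U(t)$ commutes with $H_0$. Given P2, hypothesis P3 implies that the integrand of $d(U)$ tends to $0$ for a.e. $\tau$ as $\|\pi'\|_\infty\to0$, provided $\nu$ is large. Since $\rho\in L^2\cap L^\infty$, the integrand is at most $C_M\min(1,|\tau|^{-3/2})$. Hence $d(U)\to0$ by dominated convergence. Hypothesis P4, which bounds $U'U^{-1}$ on eigenfunctions, is not needed.

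### The $L^1_t$ estimates

For $V\in L^{3/2,1}$, Theorem 1.3 of [B] also asserts

$$\|P_cu\|_{L^1_tL^{6,\infty}}\lesssim\|f\|_{L^{6/5,1}}+\|F\|_{L^1_tL^{6/5,1}},\tag{2}$$

and Theorem 1.7 asserts an analogue for moving potentials. **These assertions are false.** Take $H=-\Delta$, $F=0$ and $f=e^{-|x|^2/4}$. Then

$$|u(t,x)|=(1+t^2)^{-3/4}e^{-|x|^2/(4(1+t^2))},\qquad \|u(t)\|_{L^{6,\infty}}=c\,(1+t^2)^{-1/2},$$

which is not integrable. The error is the duality step in the proof of [B, Proposition 1.2]. The bilinear estimate there is dual to a supremum over dyadic time intervals, not to a sum.

**Proposition C.** For any $V$ as above, if $u$ solves the static equation with $F=0$ and $P_cf\ne0$, then $\liminf_{t\to\infty}t\,\|P_cu(t)\|_{L^{6,\infty}}>0$.

To repair (2), call $\omega=|E|^{-1/3}1_E$ a *weight* when $E\subset\mathbb R^3$ and $0<|E|<\infty$. The standard description of weak $L^6$ is

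$$\|g\|_{L^{6,\infty}}\approx\sup_\omega\|\omega g\|_2.\tag{3}$$

We move the supremum outside the time integral:

$$\|u\|_{Y_1}=\sup_\omega\int\|\omega u(t)\|_2\,dt.$$

This norm scales like $L^1_tL^{6,\infty}_x$, and it controls $L^{6,\infty}_xL^1_t$.

**Theorem D.** Let $V\in L^{3/2,1}$.

(a) Solutions of the static equation satisfy
$$\|P_cu\|_{Y_1}\lesssim\|f\|_{L^{6/5,1}}+\|F\|_{L^1_tL^{6/5,1}}.$$

(b) If $d(U)$ is small enough, solutions of (1) satisfy
$$\|P_c(t)u\|_{Y_1}\lesssim\|f\|_{L^{6/5,1}}+\|F\|_{L^1_tL^{6/5,1}}+\|P(t)u\|_{L^1_tL^{6,\infty}}.$$

### Previous proofs, and what is new

*Static potentials.* The passage from resolvent bounds to Strichartz estimates goes back to Kato's smoothing theory [K] and to Rodnianski and Schlag [RS]. Goldberg [G] treated $V\in L^{n/2}$, and Mizutani [M] treated real $V\in L^{n/2,\infty}_0$ for all $n\ge3$. Our proof of Theorem A is a short form of this known scheme. It uses no self-adjointness, no integral formula for $P_c$, and no exponential decay of eigenfunctions.

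*Moving potentials.* The proof in [B] has four steps:

1. Project the equation and estimate the commutator $[P_c,U'U^{-1}]$.
2. Replace $H$ by the damped operator $HP_c+i\delta P$.
3. Factor the resulting nonlocal potential by a polar decomposition.
4. Invert the associated Volterra operator by comparison with the static one.

Nakanishi and Schlag [NS, Lemma B.2] treat a time-dependent phase by the same method, with the same damped operator. Beceanu and Soffer [BS] allow $\dot H^{1/2}\cap C$ paths for real scalar $V\in L^{3/2}\cap L^2$, and they also control the bound states. They allow rougher paths when there are no bound states.

Our main simplification is Lemma 4, which follows from Theorem A in three lines and eliminates steps 1–3 and the inversion. The moving equation is never projected, and $U$ is never differentiated. We keep Beceanu's idea of comparing the two free kernels after localizing in space, and prove what we need in Lemma 5.

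*Integrability in time.* For this purpose [B] uses an operator-valued Wiener theorem, later given a shorter proof by Beceanu and Goldberg [BG]. For real scalar $V$, Theorem D(a) can also be deduced from the dispersive estimate of [BG], which rests on that Wiener theorem. We instead apply Lemma 4 on long time windows, adapting Sjöstrand's commutator argument [Sj] (see also [SS]). I have not found the failure of (2), or Theorem D in this generality, in the literature.

Sections 2–4 prove Theorems A and B. Sections 5 and 6 prove Proposition C and Theorem D.

## 2. Preliminaries

We treat $t\ge0$. Negative times are handled in the same way, using the upper half-plane. Put

$$Gh(t)=-i\int_0^te^{i(t-s)H_0}h(s)\,ds,\qquad \hat h(z)=\int_0^\infty e^{-izt}h(t)\,dt.$$

A *solution* of (1) is a function that lies locally in $C_tL^2\cap L^2_tX'$ and satisfies

$$u=e^{itH_0}f+G(F-U^{-1}VUu).$$

We use the bound $\|e^{itH_0}\|_{1\to\infty}\le|t|^{-3/2}$, the basic properties of Riesz projections, and four classical results.

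* **Lorentz inequalities** [O]. Multiplication by an $L^{3,\infty}$ function maps $X'\to L^2\to X$. Multiplication by an $L^{3,2}$ function maps $L^{6,\infty}\to L^2\to L^{6/5,1}$. Convolution with $|x|^{-1}$ maps $X\to X'$. Also $H^1\subset X'$ and $X\subset H^{-1}$.
* **Free Strichartz estimate** [KT, Theorem 10.1]. We have $\|e^{itH_0}f+GF\|_S\lesssim\|f\|_2+\|F\|_{S'}$.
* **Analytic Fredholm theorem** [ReS, Theorem XIII.13]. Suppose $K(z)$ is compact and holomorphic on a connected open set, and $I+K(z)$ is invertible at one point. Then $(I+K(z))^{-1}$ is meromorphic, with principal parts of finite rank.
* **Paley–Wiener theorem** [ABHN, §1.8]. For a Hilbert space $\mathcal H$, the map $h\mapsto(2\pi)^{-1/2}\hat h$ is an isometry from $L^2(0,\infty;\mathcal H)$ onto the $\mathcal H$-valued Hardy space of $\{\operatorname{Im}z<0\}$.

We often split

$$V=V^\sharp+V^\flat,\qquad V^\sharp=V\,1_{\{|x|\le n,\ |V|\le n\}}.$$

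If $W$ is bounded with compact support, then $|V^\flat|\le2|V-W|$ for large $n$. Hence $V^\flat\to0$ in $L^{3/2,\infty}$ as $n\to\infty$. If $V\in L^{3/2,1}$, then also $V^\flat\to0$ in $L^{3/2,1}$.

**Lemma 1.** $K(z)$ is compact, holomorphic off $\sigma(H_0)$, and norm continuous on each closed half-plane $\pm\operatorname{Im}z\ge0$. Moreover $\|K(z)\|\to0$ as $|z|\to\infty$.

*Proof.* Holomorphy follows from that of $R_0(z):H^{-1}\to H^1$. The diagonal entries of $R_0(z)$ are convolutions with $\pm e^{i\zeta|x|}/(4\pi|x|)$, where $\operatorname{Im}\zeta\ge0$ and $\zeta^2$ is $z$ or $\pm z-\mu$. So $R_0(z):X\to X'$ is uniformly bounded, and by approximation we may assume $V=V^\sharp$.

Then $K(z)$ is Hilbert–Schmidt, and it is continuous by dominated convergence. Without changing $K(z)$, we may cut the convolution kernel off at $|x|=2n$. The Fourier transform of the truncated kernel is

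$$\pm\int_0^{2n}e^{i\zeta r}\,\frac{\sin(r|\xi|)}{|\xi|}\,dr.$$

One integration by parts bounds this by $4n/|\zeta|$. ∎

As usual, $H$ has domain $\{g\in H^1:H_0g+Vg\in L^2\}$. Let $z\notin\sigma(H_0)$. If $I+K(z)$ is invertible, direct multiplication shows that $H-z:H^1\to H^{-1}$ has the inverse

$$R(z)=R_0(z)-R_0(z)v\,(I+K(z))^{-1}\,wR_0(z).\tag{4}$$

Otherwise $(I+K(z))\phi=0$ for some $\phi\ne0$, and $R_0(z)v\phi$ is an eigenfunction of $H$.

**Lemma 2.** $H$ has finitely many eigenvalues outside $\sigma(H_0)$, and the following hold.

(a) $P=\sum_j\langle\cdot,\psi_j\rangle\phi_j$ is a finite sum with $\phi_j,\psi_j\in X\cap X'$. If $V\in L^{3/2,1}$, then also $\phi_j,\psi_j\in L^{6/5,1}$.

(b) $P_cR(z):X\to X'$ extends to a bounded holomorphic function on $\mathbb C\setminus\sigma(H_0)$.

*Proof.* By Lemma 1, $(I+K(z))^{-1}$ is meromorphic on the connected set $\mathbb C\setminus\sigma(H_0)$. By Lemma 1 and (E), it is bounded near $\sigma(H_0)$ and near infinity. So it has finitely many poles, and it is bounded outside small discs around them.

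(a) Integrating (4) around these discs gives

$$P=\frac1{2\pi i}\oint R_0(z)v\,(I+K(z))^{-1}\,wR_0(z)\,dz,$$

which has finite rank. On the contour, $R_0(z)$ is convolution with a kernel depending continuously on $z$ in $L^1$. It is therefore bounded on $X$ and on $X'$, as well as from $X$ to $X'$. So the integrand maps $X+X'\to L^2\to X\cap X'$. If $V\in L^{3/2,1}$, then $v,w\in L^{3,2}$, and the integrand also maps $L^{6,\infty}\to L^2\to L^{6/5,1}$. This gives the claims for $\phi_j$, and duality gives those for $\psi_j$.

(b) Outside the discs, use (4) and (a). Inside them, $P_cR(z)$ has removable singularities as an operator on $L^2$, because $P$ is the Riesz projection. Its principal parts therefore vanish on $X\cap L^2$, which is dense in $X$. ∎

In particular, $P_c$ is bounded on $L^2$, $X$ and $X'$. By density it commutes with $R(z)$ on $L^2+X$.

**Lemma 3.** Equation (1) has a unique solution; this does not require (E). If $U=I$ and $F\in S'$, then

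$$\hat u(z)=R(z)\big(if+\hat F(z)\big)\qquad\text{for }-\operatorname{Im}z\text{ large},\tag{5}$$

and $P_cu$ is the solution with data $(P_cf,P_cF)$.

*Proof.* On an interval of length $T_0$,

$$\|U^{-1}VUu\|_{S'}\lesssim\big(\|V^\flat\|_{L^{3/2,\infty}}+T_0\|V^\sharp\|_\infty\big)\|u\|_S.$$

Choose $n$ large and then $T_0$ small. The free Strichartz estimate makes the Duhamel map a contraction. Iterating gives a unique global solution, whose $S(0,T)$ norm grows at most exponentially when $F\in S'$.

For $U=I$ we may therefore transform Duhamel's formula. This gives $\hat u=R_0(z)(if+\hat F-V\hat u)$, which is (5). The last claim follows from (5), the identity $P_cR(z)=R(z)P_c$, and uniqueness of Laplace transforms. ∎

## 3. Proof of Theorem A

By Lemma 3 we may project the data and assume $u=P_cu$. Let $r=e^{itH_0}f+GF$ and $y=u-r$. Then $y=G(-Vr-Vy)$, so $y$ is the static solution with zero initial value and source $-Vr$. By (5),

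$$\widehat{wP_cy}(z)=-\big(wP_cR(z)v\big)\,\widehat{wr}(z)$$

for $-\operatorname{Im}z$ large. By Lemma 2(b), the operator in parentheses is holomorphic and uniformly bounded on $L^2$ throughout $\operatorname{Im}z<0$. The Paley–Wiener theorem and uniqueness of Laplace transforms give

$$\|wP_cy\|_{L^2_{t,x}}\lesssim\|wr\|_{L^2_{t,x}}.$$

Since $u=P_cr+P_cy$, it follows that $\|wu\|_{L^2_{t,x}}\lesssim\|r\|_{L^2_tX'}$. Finally $u=r-Gv(wu)$, so

$$\|u\|_S\lesssim\|r\|_S+\|wu\|_{L^2_{t,x}}\lesssim\|f\|_2+\|F\|_{S'}.\qquad∎$$

Extending $F$ by zero gives the same estimate on every interval $[0,T]$.

## 4. Proof of Theorem B

We work on $[0,T]$, with constants independent of $T$. Put

$$p=2,\qquad Y=L^2_tX',\qquad N=L^2_tX.$$

Section 6 will reuse the argument with $p=1$ and other spaces. Define the seminorm

$$[h]=\|Vh\|_N+\|Ph\|_Y,\qquad\text{so that }[h]\lesssim\|h\|_Y.$$

The key lemma applies to an arbitrary function $Z$, which need not solve any equation.

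**Lemma 4.** Let $Z\in L^2_tX'$ and $r=Z+GVZ$. Then
$$\|Z-r\|_Y\lesssim[r]+\|PZ\|_Y.$$

*Proof.* The function $y=Z-r$ satisfies $y=G(-Vr-Vy)$. So it is the static solution with zero initial value and source $-Vr$. Theorem A gives $\|P_cy\|_Y\lesssim\|Vr\|_N$, while $Py=PZ-Pr$. ∎

Let $G_U=UGU^{-1}$. This operator has kernel $-i\Phi(t,s)$. Like $G$, it is bounded from $N$ to $Y$.

**Lemma 5.** For every $\eta>0$ there is $C_\eta$ such that
$$[(G-G_U)VZ]\lesssim\big(\eta+C_\eta d(U)\big)\|Z\|_Y.$$

*Proof.* Choose $V^\flat$ of norm at most $\eta$. Approximate each $\psi_j$ to within $\eta$ in $L^{6/5,p}$ by a bounded compactly supported function. This gives, for all $h$,

$$[h]\lesssim\eta\|h\|_Y+C_\eta\|\rho h\|_{L^p_tL^2}.$$

Let $D=G-G_U$. Then $[DV^\flat Z]\lesssim\eta\|Z\|_Y$, and

$$[DV^\sharp Z]\lesssim\eta\|Z\|_Y+C_\eta\big\|(\rho D\rho)(\rho^{-1}V^\sharp Z)\big\|_{L^p_tL^2}.$$

By Young's inequality in $t$, the norm of $\rho D\rho$ on $L^p_tL^2$ is at most $d(U)$. The function $\rho^{-1}V^\sharp$ is bounded with compact support, so it maps $Y$ to $L^p_tL^2$. ∎

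*Proof of Theorem B.* Let $u_0=e^{itH_0}f+GF$ and $Z=Uu$. Duhamel's formula reads $Z=Uu_0-G_UVZ$. Hence

$$r:=Z+GVZ=Uu_0+(G-G_U)VZ.$$

Write $VZ=Vr+V(Z-r)$ and apply Lemmas 4 and 5:

$$\begin{aligned}\|Z\|_Y&\lesssim\|Uu_0\|_Y+\|VZ\|_N\\&\lesssim\|Uu_0\|_Y+[r]+\|PZ\|_Y\\&\lesssim\|Uu_0\|_Y+\|PZ\|_Y+\big(\eta+C_\eta d(U)\big)\|Z\|_Y.\end{aligned}$$

The norm $\|Z\|_Y$ is finite on $[0,T]$. Choosing $\eta$ small and then $d(U)$ small, we obtain

$$\|VZ\|_N\lesssim\|Z\|_Y\lesssim\|Uu_0\|_Y+\|PZ\|_Y.\tag{6}$$

Now $u=u_0-GU^{-1}VZ$ and $PZ=U(t)P(t)u$. So (6) and the free Strichartz estimate give the required bound for $\|u\|_S$. The operators $P_c(t)$ are uniformly bounded on $L^2$ and $X'$, which gives the bound for $P_c(t)u$. Let $T\to\infty$. ∎

**Remark.** In the main example of [B], $U(t)$ is a composition of a rotation, a translation and a phase, with parameters $\pi(t)$. Then $\Phi(s+\tau,s)$ has kernel $\alpha\,k_\tau(gx-y)$, where $k_\tau$ is the free kernel, $g$ is a rigid motion and $\alpha$ is a phase.

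For $\tau\neq0$, the kernel $k_\tau$ is bounded and continuous. By dominated convergence, $\rho(\Phi-e^{i\tau H_0})\rho\to0$ in Hilbert–Schmidt norm as $(g,\alpha)\to(\mathrm{id},I)$. So Theorem B applies whenever $\sup_{|t-s|\le1}\operatorname{dist}(\pi(t),\pi(s))$ is small. The path may even be discontinuous.

## 5. Proof of Proposition C

We may assume $u=P_cu$, with $f=P_cf\ne0$. By Theorem A, $Vu\in L^2(0,\infty;X)$. The free Strichartz estimate then shows that $e^{-itH_0}u(t)$ converges in $L^2$ to some $g$. Applying Theorem A backwards from time $t$ gives $\|f\|_2\lesssim\|u(t)\|_2$, so $g\ne0$.

Choose a Schwartz function $g_1$ with $\|g-g_1\|_2\le\|g\|_2/4$. By Plancherel's theorem, $\||x|e^{itH_0}g_1\|_2\le C(1+t)$. Hence, for a large constant $A$ and all large $t$,

$$\tfrac12\|g\|_2\le\|u(t)\|_{L^2(|x|\le At)}\lesssim At\,\|u(t)\|_{L^{6,\infty}},$$

where the last step is (3). ∎

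Since $P$ has finite rank, some Schwartz function $f$ has $P_cf\ne0$. Thus (2) fails for every $V\in L^{3/2,1}$ satisfying (E). The moving version already fails for $U=I$ with initial value $P_cf\in L^{6/5,1}$, because then $Pu=0$.

## 6. Proof of Theorem D

Let $V\in L^{3/2,1}$ and $N_1=L^1_tL^{6/5,1}$. We again work on $[0,T]$, extending functions by zero. Solutions have finite $Y_1$ norm there, by (3).

### Free estimates

Let $\omega,\omega'$ be the weights of sets $E,E'$, and let $\ell=(|E||E'|)^{1/3}$. Unitarity and the dispersive bound give

$$\|\omega e^{itH_0}\omega'\|_{2\to2}\le\kappa_{\omega,\omega'}(t):=\min(\ell^{-1},\ell^{1/2}t^{-3/2}),\qquad\int_0^\infty\kappa_{\omega,\omega'}\,dt=3.\tag{7}$$

The same bound holds for $\Phi(s+t,s)$, with an extra factor $M^2$.

For $g\in L^{q,1}$, the level sets $E_k=\{2^k\le|g|<2^{k+1}\}$ satisfy $\sum_k2^k|E_k|^{1/q}\lesssim\|g\|_{L^{q,1}}$. Using the weights of these sets, we can therefore write any $g\in L^{6/5,1}$ and any $W\in L^{3/2,1}$ as

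$$g=\sum_k\omega_kg_k,\qquad\sum_k\|g_k\|_2\lesssim\|g\|_{L^{6/5,1}},\tag{8}$$

$$W=\sum_ka_k\,\omega_k\theta_k\omega_k,\qquad|\theta_k|\le1,\quad a_k\ge0,\quad\sum_ka_k\lesssim\|W\|_{L^{3/2,1}}.\tag{9}$$

By (7) and (8), for each weight $\omega$ and each $g$ there is a nonincreasing function $b$ on $(0,\infty)$ such that

$$\|\omega e^{itH_0}g\|_2+\|\omega\Phi(s+t,s)g\|_2\le b(t),\qquad\int_0^\infty b\lesssim\|g\|_{L^{6/5,1}}.\tag{10}$$

Minkowski's inequality now shows that $G$ and $G_U$ map $N_1$ to $Y_1$. It also gives, for $u_0=e^{itH_0}f+GF$,

$$\|u_0\|_{Y_1}+\|Uu_0\|_{Y_1}\lesssim\|f\|_{L^{6/5,1}}+\|F\|_{N_1}.\tag{11}$$

Weights are uniformly bounded in $L^{3,2}$, so (8) and (9) give

$$\|Wh\|_{N_1}\lesssim\|W\|_{L^{3/2,1}}\|h\|_{Y_1},\qquad\|\langle h,g\rangle\|_{L^1_t}\lesssim\|g\|_{L^{6/5,1}}\|h\|_{Y_1}.\tag{12}$$

In particular, $P$ is bounded on $Y_1$.

Fix a decomposition (9) of $V$. Add to it, with $\theta_k=0$ and $a_k=\|g_k\|_2$, the weights from the decompositions (8) of the $\psi_j$. Then $\sum_k a_k<\infty$, and

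$$\|Vg\|_X+\|Pg\|_{X'}\lesssim\sum_ka_k\|\omega_kg\|_2.\tag{13}$$

### From $L^2_t$ to $L^1_t$

**Lemma 6.** Let $u$ be the static solution with zero initial value and source $h=P_ch$. Then
$$\|u\|_{Y_1}\lesssim\|h\|_{L^1_t(L^2\cap L^{6/5,1})}.$$

*Proof.* We have $Pu=0$ and $u+GVu=Gh$. Let $\chi_\tau(t)=e^{-\delta|t-\tau|}$, with $\delta>0$ to be chosen. Define

$$\|\beta\|_*=\int_{\mathbb R}\|\chi_\tau\beta\|_{L^2_{t,x}}\,d\tau,\qquad m(u)=\sup_\omega\|\omega u\|_*.$$

The norm $\|\beta\|_*$ depends monotonically on $t\mapsto\|\beta(t)\|_2$ and is invariant under time translation. It satisfies

$$\|\beta\|_{L^1_tL^2}\lesssim_\delta\|\beta\|_*\lesssim_\delta\sum_{n\in\mathbb Z}\|\beta\|_{L^2(n,n+1;L^2)}.\tag{14}$$

The first inequality is Cauchy–Schwarz applied to $\iint\chi_\tau^2\|\beta(t)\|_2\,dt\,d\tau$, and the second is the triangle inequality. In particular $m(u)<\infty$.

*The source.* For $g\in L^2\cap L^{6/5,1}$, use the free Strichartz estimate on $(0,1)$ and (10) on $(1,\infty)$. This gives

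$$\|1_{t>0}\,\omega e^{itH_0}g\|_*\lesssim_\delta\|g\|_2+\sum_{n\ge1}b(n)\lesssim\|g\|_{L^2\cap L^{6/5,1}}.$$

By Minkowski's inequality,

$$m(Gh)\lesssim_\delta\|h\|_{L^1_t(L^2\cap L^{6/5,1})}.\tag{15}$$

*The potential term.* Inserting (9) in $u=Gh-GVu$ and using (7), we get

$$m(u)\le m(Gh)+3\sum_ka_k\|\omega_ku\|_*.\tag{16}$$

To bound the sum, apply Lemma 4 to $Z=\chi_\tau u$. Here $PZ=0$, and the corresponding function $r$ is

$$r_\tau=\chi_\tau Gh+(G\chi_\tau-\chi_\tau G)Vu.$$

Together with (3) and (13), Lemma 4 gives

$$\sum_ka_k\|\omega_k\chi_\tau u\|_{L^2_{t,x}}\le C_0\sum_ja_j\|\omega_jr_\tau\|_{L^2_{t,x}},\tag{17}$$

with $C_0$ independent of $\tau$, $\delta$ and $T$.

For $s>0$ we have

$$|\chi_\tau(t)-\chi_\tau(t-s)|\le\min(1,\delta s)\big(\chi_\tau(t)+\chi_\tau(t-s)\big).$$

So by (7) and Minkowski's inequality, $\|\omega_j(G\chi_\tau-\chi_\tau G)Vu\|_{L^2_{t,x}}$ is at most

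$$\sum_ka_k\int_0^\infty\kappa_{\omega_j,\omega_k}(s)\min(1,\delta s)\Big(\|\chi_{\tau-s}\,\omega_ku\|_{L^2_{t,x}}+\|\chi_\tau\,\omega_ku\|_{L^2_{t,x}}\Big)ds.$$

Integrate (17) in $\tau$ and insert the result in (16). We obtain

$$m(u)\le C\,m(Gh)+6C_0\,\gamma(\delta)\,m(u),$$

where

$$\gamma(\delta)=\sum_{j,k}a_ja_k\int_0^\infty\kappa_{\omega_j,\omega_k}(s)\min(1,\delta s)\,ds.$$

By (7) and dominated convergence, $\gamma(\delta)\to0$ as $\delta\to0$. Fix $\delta$ with $6C_0\gamma(\delta)\le\frac12$. Then $m(u)\lesssim m(Gh)$, and (14) and (15) finish the proof. ∎

### Proof of D(a)

Choose $V^\flat$ small in $L^{3/2,1}$. Let $u^\flat$ solve the static equation with potential $V^\flat$ and the same data, so that $u^\flat=u_0-GV^\flat u^\flat$. By (12) the last term can be absorbed, and (11) gives

$$\|u^\flat\|_{Y_1}\lesssim\|f\|_{L^{6/5,1}}+\|F\|_{N_1}.$$

By Lemma 3, $P_c(u-u^\flat)$ is the static solution for $H$ with zero initial value and source $h=-P_cV^\sharp u^\flat$. The function $V^\sharp$ is bounded with compact support, and $P_c$ is bounded on $L^2\cap L^{6/5,1}$. Hence

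$$\|h\|_{L^1_t(L^2\cap L^{6/5,1})}\lesssim\|u^\flat\|_{Y_1}.$$

Lemma 6 and the boundedness of $P_c$ on $Y_1$ now give $\|P_cu\|_{Y_1}\lesssim\|u^\flat\|_{Y_1}$. Let $T\to\infty$. ∎

### Proof of D(b)

Repeat Section 4 with $p=1$, $Y=Y_1$ and $N=N_1$, measuring $V^\flat$ in $L^{3/2,1}$. Lemma 4 holds with D(a) in place of Theorem A. The proofs of Lemma 5 and (6) are unchanged. They use only the boundedness of $G,G_U:N_1\to Y_1$, the bounds (12), and the fact that bounded compactly supported functions map $Y_1\to L^1_tL^2\to N_1$.

By (6), (11) and (3),

$$\|VZ\|_{N_1}\lesssim\|f\|_{L^{6/5,1}}+\|F\|_{N_1}+\|P(t)u\|_{L^1_tL^{6,\infty}}.$$

Finally,
$$P_c(t)u=u_0-GU^{-1}VZ-P(t)u,$$
and the right side of the previous inequality bounds each of these three terms in $Y_1$. Let $T\to\infty$. ∎

## References

[ABHN] W. Arendt, C. Batty, M. Hieber, F. Neubrander, *Vector-valued Laplace Transforms and Cauchy Problems*, Birkhäuser, 2001.

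[B] M. Beceanu, *New estimates for a time-dependent Schrödinger equation*, Duke Math. J. 159 (2011). Statements and numbering refer to arXiv:0909.4029.

[BG] M. Beceanu, M. Goldberg, *Schrödinger dispersive estimates for a scaling-critical class of potentials*, Comm. Math. Phys. 314 (2012); arXiv:1009.5285.

[BS] M. Beceanu, A. Soffer, *The Schrödinger equation with a potential in rough motion*, arXiv:1103.0521.

[G] M. Goldberg, *Strichartz estimates for the Schrödinger equation with time-periodic $L^{n/2}$ potentials*, J. Funct. Anal. 256 (2009), 718–746.

[K] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[M] H. Mizutani, *Uniform Sobolev estimates for Schrödinger operators with scaling-critical potentials and applications*, Anal. PDE 13 (2020); arXiv:1609.03253.

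[NS] K. Nakanishi, W. Schlag, *Global dynamics above the ground state energy for the cubic NLS equation in 3D*, arXiv:1007.4025.

[O] R. O'Neil, *Convolution operators and $L(p,q)$ spaces*, Duke Math. J. 30 (1963), 129–142.

[ReS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[RS] I. Rodnianski, W. Schlag, *Time decay for solutions of Schrödinger equations with rough and time-dependent potentials*, Invent. Math. 155 (2004), 451–513.

[Sj] J. Sjöstrand, *Wiener type algebras of pseudodifferential operators*, Séminaire Équations aux Dérivées Partielles, École Polytechnique, 1994–95.

[SS] C. E. Shin, Q. Sun, *Stability of localized operators*, arXiv:0811.1612.
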